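\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}

\title{Pulling back fixed points without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, we extend Browder's pulling back fixed point theorem to piecewise linear, locally linear and more general topological actions of all finite abelian $p$-groups. We also disprove the conjecture through which Hanke and Puppe proposed to obtain such an extension.
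\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. Our starting point is the following result of W.~Browder \cite{Br}.

\begin{thm}\label{browder}
Let a finite abelian $p$-group $G$ act smoothly on $M$ and piecewise linearly on $N$, where $M$ and $N$ are connected oriented manifolds without boundary of equal dimension. If $f:M\to N$ is a proper $G$-map of degree prime to $p$, then $f^G:M^G\to N^G$ is surjective and induces an injection in $\Fp$-cohomology.
\end{thm}

It follows that a smooth action of $G$ on a closed oriented manifold of positive dimension never has exactly one fixed point, see also \cite{ES}. Browder asked how far the smoothness of $M$ can be relaxed.

Two classes of groups have been treated. For elementary abelian groups the theorem belongs to Smith theory and needs only Poincar\'e duality \cite{Bre, AP}. A version with twisted coefficients is due to Hilman, Kirstein and Kremer \cite{HKK}. For cyclic groups, Hanke and Puppe \cite[Theorem 5]{HP} proved that $f^G$ is surjective when $M$ and $N$ are closed topological manifolds and $G$-ANRs. They used localization in $K$-theory, and conjectured that some cohomology theory does the same job for all abelian $p$-groups. For the remaining groups, the smallest being $\Z/p^2\times\Z/p$, we know of no earlier proof even for PL actions.

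We prove both conclusions of Theorem \ref{browder} for all finite abelian $p$-groups and a class of topological actions that contains all PL and all locally linear ones. We also show that the theory conjectured in \cite{HP} does not exist.

Like Browder, we pass to fixed sets one subgroup of order $p$ at a time and keep track of characteristic numbers of equivariant bundles (compare \cite[Section 6]{HP} and Haution's algebraic version \cite{Ha}). The difficulty is that the fixed sets have no normal vector bundles. We construct a $K$-theory orientation of each fixed set and extract from its Adams operations a $p$-adic virtual equivariant bundle. In the localization formula, this bundle takes over the role of the normal bundle.

\section{Main results}

By a $G$-manifold we mean a second countable topological manifold without boundary, with an action of the finite group $G$ that makes it a $G$-ANR. This is the convention of \cite{HP}, except that we do not require compactness. Simplicial and locally linear actions are included \cite{Ja}.

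\begin{defn}
A point of a space is \emph{Euclidean} if it has an open neighbourhood homeomorphic to some $\R^n$. A subgroup $H\le G$ is \emph{tame} for a $G$-manifold $M$ if every component of $M^H$ contains at least one Euclidean point.
\end{defn}

Nothing is required of the way in which $M^H$ is embedded in $M$.

\begin{thm}\label{main}
Let $G$ be a finite abelian $p$-group, let $M$ and $N$ be connected oriented $G$-manifolds of equal dimension and let $f:M\to N$ be a proper $G$-map of degree prime to $p$. Let
\[
1=G_0<G_1<\dots<G_s\le G
\]
be subgroups which are tame for $M$, with $|G_{i+1}/G_i|=p$.
\begin{itemize}
\item[(a)] If $G/G_s$ is cyclic, then $f^G:M^G\to N^G$ is surjective.
\item[(b)] If $G_s=G$, then $H^*(N^G;\Fp)\to H^*(M^G;\Fp)$ is injective.
\end{itemize}
\end{thm}

The trivial subgroup is always tame, so the case $s=0$ contains the theorem of Hanke and Puppe. If the fixed sets are polyhedra or manifolds, then all subgroups are tame. This gives

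\begin{cor}\label{PL}
Both conclusions of Theorem \ref{browder} hold if the action on $M$ is simplicial or locally linear and $N$ is any connected oriented $G$-manifold of the same dimension.
\end{cor}

\begin{cor}\label{one}
A simplicial or locally linear action of a finite abelian $p$-group on a closed oriented manifold of positive dimension cannot have exactly one fixed point.
\end{cor}

Ring spectra will be homotopy commutative. In \cite{HP}, a complex oriented ring spectrum $E$ is called \emph{$G$-sensitive} if $E^*(BG)$ remains nonzero after inverting the Euler classes of all complex representations without trivial summand. The conjecture in \cite[Section 2]{HP} asks for an $E$ which orients all closed oriented topological manifolds and is sensitive for all finite abelian $p$-groups. In fact such theories reach no abelian $p$-groups beyond the two classes treated there.

\begin{thm}\label{conj}
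Let $E$ be a complex oriented ring spectrum for which all closed oriented PL manifolds are orientable. If the finite abelian $p$-group $G$ is neither cyclic nor elementary abelian, then $E$ is not $G$-sensitive.
\end{thm}

We do not decide whether tameness can be dropped from Theorem \ref{main}. It enters only through Proposition \ref{orient}, where it ensures that an analogue of Quinn's resolution index \cite{Qn} is prime to $p$. See \cite{HLWW} for the difficulties with $K$-orientations of general ANR homology manifolds.

\section{Signatures in codimension one}

We need Novikov's signature of a proper map to $\R$ \cite{No} in a setting where transversality is not available. Cohomology manifolds are understood as in \cite{Bo}, so their orientation sheaves are locally constant. For their Poincar\'e duality we refer to \cite[Chapter V]{Sh}.

Let $W$ be an ENR and an $\R$-cohomology manifold of dimension $2k+1$, and let $h:W\to\R$ be proper. Let $\cX$ be a local system of finite dimensional real vector spaces on $W$, carrying a nondegenerate $(-1)^k$-symmetric form with values in the orientation sheaf. In this section the coefficients are $\cX$.

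Write $W_J=h^{-1}(J)$. For an open interval $J$, the space $H(J)=H^k(W_J)$ is the dual of $H^{k+1}_c(W_J)$. Multiplication by the pullback of the standard generator of $H^1_c(J;\R)$ defines
\[
\delta:H(J)\to H^{k+1}_c(W_J)\,,
\]
and $\langle\alpha,\delta\beta\rangle$ is a symmetric form on $H(J)$. Restriction to a subinterval preserves the form. Restriction to a relatively compact subinterval has finite rank, since $W$ is an ENR. So the quotient $Q(J)$ of $H(J)$ by the radical has finite dimension. Let $\sigma(W)$ be the signature of $Q(\R)$.

\begin{lem}\label{sig}
\begin{itemize}
\item[(a)] $Q(J)$ has signature $\sigma(W)$ for every $J$.
\item[(b)] Suppose $W$ is the collared boundary of an ENR $\R$-cohomology manifold $W'$ over which $\cX$, its form and the proper map $h$ extend. Then $\sigma(W)=0$.
\item[(c)] If $P$ is a closed oriented smooth $4i$-manifold, then $\sigma(P\times W)=\sign(P)\,\sigma(W)$.
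\end{itemize}
\end{lem}

\begin{proof}
(a) It suffices to compare intervals $I\subset J$ with a common end, say the right one. Let $S\subset Q(I)$ be the image of $H(J)$, and let $\alpha\in H(I)$ represent an element of $S^\perp$. Then $\delta\alpha$ maps to zero in $H_c^{k+1}(W_J)$. Consider the exact sequence
\[
H^k(W_J)\to H^k_-\oplus H^k_+\to H^{k+1}_c(W_J)\,,
\]
where $H^k_\mp$ is the direct limit of the groups $H(J')$ over the neighbourhoods $J'$ of the left, respectively right, end of $J$. The element $(0,\alpha)$ maps to $\pm\delta\alpha=0$. So some class in $H(J)$ agrees with $\alpha$ near the right end, and hence has the same image in $Q(I)$. Thus $S^\perp\subset S$, and $Q(J)=S/S^\perp$ has the same signature as $Q(I)$.

(b) Put $J_t=(t,\infty)$. By the proof of (a), $\dim Q(J_t)$ is nondecreasing in $t$. It is therefore constant on some closed interval of positive length, and there restriction identifies all $Q(J_t)$ with one space $Q$. For a subinterval $I=(t_0,t_1)$, let $\Lambda(I)\subset Q$ be the image of the kernel of
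\begin{equation}\label{ker}
H(J_{t_0})\to H^k(W_I)\to H^{k+1}(W'_I,W_I)\,.
\end{equation}
This kernel consists of the classes whose restriction to $W_I$ extends over $W'_I$. So $\Lambda(I)$ is isotropic, and it can only grow when $I$ shrinks. Choose $I$ with $\Lambda=\Lambda(I)$ of maximal dimension. Then $\Lambda(I')=\Lambda$ for all $I'\subset I$. We will show $\Lambda^\perp\subset\Lambda$, which implies (b).

Let $\alpha\in H(J_{t_0})$ represent a nonzero element of $\Lambda^\perp$. Choose disjoint intervals $I_i=(s_i,s_i')$, $i\ge1$, ordered from left to right, in a compact part of $I$. Up to sign, the map (\ref{ker}) for $I_i$ is the transpose of
\[
H^{k+1}_c(W'_{I_i})\to H^{k+1}_c(W_{I_i})\to H_c^{k+1}(W_{J_{s_i}})\,.
\]
Its kernel annihilates $\delta\alpha$, so some $c_i\in H_c^{k+1}(W'_{I_i})$ maps to $\delta\alpha$. The $c_i$ span a finite dimensional subspace of $H^{k+1}_c(W'_I)$, by duality and the ENR property. After discarding some initial terms, we obtain a finite relation $c_1=\sum_{i>1}\lambda_ic_i$ in this group. Since $\delta\alpha\ne0$ in $H_c^{k+1}(W_{J_{t_0}})$, we have $\sum\lambda_i=1$.

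Put $t=s_1'$. The class $\sum_{i>1}\lambda_ic_i\in H_c^{k+1}(W'_{(t,t_1)})$ maps to zero in $H_c^{k+1}(W'_{[t,t_1)})$, because $c_1$ restricts to zero there. It is therefore the coboundary of some $\alpha'\in H^k(W'_{\{t\}})$. After a change of sign if necessary, the restrictions of $\alpha$ and $\alpha'$ to $W_{\{t\}}$ have the same coboundary in $H_c^{k+1}(W_{J_t})$. So their difference extends to a class $\alpha''\in H^k_c(W_{[t,\infty)})$.

By tautness and the properness of $h$, the class $\alpha''$ extends over $W_{J_{t-\epsilon}}$, and the restriction of $\alpha-\alpha''$ to $W_{(t-\epsilon,t+\epsilon)}$ extends over $W'_{(t-\epsilon,t+\epsilon)}$, for some $\epsilon>0$. But $\alpha''$ vanishes far to the right, so it lies in the radical. Hence $\alpha$ represents an element of $\Lambda$.

(c) In the K\"unneth decomposition, the summands $H^j(P;\R)\otimes H^{k+2i-j}(W)$ with $j<2i$ span an isotropic subspace, and so do those with $j>2i$. Both are orthogonal to the summand with $j=2i$, which carries the product form.
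\end{proof}

\section{Orientations of fixed point sets}\label{sec:orient}

We write $\Z_p$ for the $p$-adic integers and $K$ for $p$-complete complex $K$-theory. For a pair of CW homotopy type, $K^*(Z,Z')$ is the inverse limit of the compact groups attached to the finite subpairs of a CW model. By continuity we have Chern classes $c_j$ with $\Z_p$-coefficients, the operations $\gamma^j$, Adams operations $\psi^\alpha$ for $\alpha\in\Z_p^\times$, and the Chern character with $\Q_p$-coefficients. The class $j!\ch_j$ lifts to $\Z_p$-coefficients.

For a finite $p$-group $\Gamma$, put $Z_\Gamma=E\Gamma\times_\Gamma Z$ and $K^*_\Gamma(Z,Z')=K^*(Z_\Gamma,Z'_\Gamma)$. Recall that $K^0(B\Gamma)=R(\Gamma)\otimes\Z_p$ and $K^1(B\Gamma)=0$. For an equivariant class, $c_j$ and $\ch$ refer to the underlying nonequivariant class.

Call a pair \emph{$2a$-connective} if its $\Fp$-cohomology vanishes below degree $2a$. This property passes to Borel constructions. The $p$-completed suspension spectrum of such a pair is $(2a-1)$-connected. Hence every class in $K^0$ lifts to the connective cover $K\langle2a\rangle$, and its Chern character begins with the image of a class in $H^{2a}(-;\Z_p)$.

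\begin{lem}\label{cm}
An ENR $X$ which is an $\Fp$-cohomology $n$-manifold is a $\Z_{(p)}$-cohomology $n$-manifold.
\end{lem}

\begin{proof}
The homology sheaves of $X$ with coefficients $\Z/p^m$ vanish outside degree $n$. In degree $n$ they are iterated extensions of the mod $p$ orientation sheaf. So they are locally constant, and the reduction maps between them are onto. They are constant on any connected open set $X_0$ which contracts in $X$. Passing to the limit over $m$, we find a Borel--Moore class on $X_0$ with $\Z_p$-coefficients which reduces to a fundamental class mod $p$.

For open $A\subset X_0$, the cap product with this class fits into a natural exact sequence of $\Z_p$-modules
\[
\dots\to H^j_c(A;\Z_p)\to H_{n-j}(A;\Z_p)\to D^j(A)\to H_c^{j+1}(A;\Z_p)\to\dots
\]
By duality mod $p$, multiplication by $p$ is bijective on $D^j(A)$. If $A$ has compact closure in $A'$, the inclusion induces maps with finitely generated image on $H_*$ and $H^*_c$, since $X$ is locally contractible \cite[II.17]{Sh}. Inserting an open set between $A$ and $A'$, we get the same for $D^j$. A finitely generated $p$-divisible $\Z_p$-module is zero, and $D^j(A')$ is the direct limit of these $D^j(A)$. So $D^j=0$.

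Thus $H^n_c(A;\Z_p)\cong\Z_p$ naturally for connected $A$, and for $j\neq n$ the map $H_c^j(A;\Z_p)\to H_c^j(A';\Z_p)$ is zero if $A$ contracts in $A'$. These statements descend to $\Z_{(p)}$ by faithful flatness.
\end{proof}

Now let $V$ be a unitary representation of $\Gamma$. Let $X\subset V$ be a connected closed invariant subset which is an equivariant retract of an open neighbourhood $O$. Through the retraction, the cohomology of $(V,V-X)$ is a module over that of $X$, in any theory. If $X$ is an oriented $\Z_{(p)}$-cohomology manifold of codimension $2a$, then by Alexander and Poincar\'e duality there is a Thom class $u_X\in H^{2a}(V,V-X;\Z_{(p)})$. It is a free module generator for ordinary cohomology with coefficients in any $\Z_{(p)}$-algebra.

\begin{defn}
A \emph{$K_\Gamma$-orientation} of such an $X$ is a class $U\in K^0_\Gamma(V,V-X)$ with $\ch U=u_X+\text{higher terms}$.
\end{defn}

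In this case $K^*_\Gamma(V,V-X)$ is free on $U$ over $K^*_\Gamma(X)$, and likewise for subgroups of $\Gamma$. Indeed, let $T$ be the suspension spectrum of $(O_\Gamma,(O-X)_\Gamma)$. The diagonal and a lift of $U$ define a map of $K\langle0\rangle$-modules
\[
K\langle0\rangle\wedge T\to (X_\Gamma)_+\wedge K\langle 2a\rangle\,.
\]
Modulo $p$ and the Bott element, this is the Thom isomorphism in $\Fp$-homology. Both sides are bounded below, so the map is an equivalence mod $p$. Now take module maps into $K$.

\begin{prop}\label{orient}
Let $X\subset V$ be a connected closed equivariant neighbourhood retract. Assume that $X$ is an orientable $\Fp$-cohomology manifold of even codimension $d$ and has a Euclidean point. Then $X$ is an orientable $\Z_{(p)}$-cohomology manifold and has a $K_\Gamma$-orientation.
\end{prop}

For polyhedra and manifolds this goes back to Sullivan \cite{Su}. Related signature classes are constructed in \cite{CSW, RW}. Our proof adapts the flat bundle argument by which Gromov \cite{Gr} reproved the topological invariance of rational Pontryagin classes. It uses two known facts.

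\smallskip
(S) For a finite pair, $\Omega^{SO}_*(Z,Z')\otimes_{\Omega^{SO}_*}\Z[\frac12]\cong KO_*(Z,Z')[\frac12]$ as $\Z/4$-graded groups. Here $\Omega_*^{SO}$ acts on $\Z[\frac12]$ by the signature, and a singular manifold $P$ is sent to the image of a fundamental class $[P]_K$. Moreover, every homomorphism $KO_d(Z,Z')[\frac12]\to\Z[\frac12]$ is evaluation of a class in $KO^d(Z,Z')[\frac12]$. See \cite[Chapter 6]{Su}, \cite[Chapter 4]{MM}.

(AM) The signature of a closed oriented smooth $2k$-manifold $A$ with coefficients in a flat nondegenerate $(-1)^k$-symmetric bundle $\cX$ is
\[
\pm\sum_j2^j\langle\ch_j(\cX^+-\cX^-)L(A),[A]\rangle\,.
\]
Here $\cX\otimes\C=\cX^+\oplus\cX^-$ is a splitting into definite parts for the associated hermitian form \cite{At, Me}.

\begin{proof}
Let $\Sigma$ be the closed oriented surface of genus two. A lift of a hyperbolic holonomy to $SL_2(\R)$ gives a flat symplectic plane bundle on $\Sigma$ with Euler number $\pm1$. Let $\cX_l$ be its $l$-fold exterior tensor power over $B=\Sigma^l$. Then $\ch(\cX_l^+-\cX_l^-)$ is $\pm2^l$ times the top class of $B$. By (AM), for any map $A\to B$ of degree $\pm1$ from a closed smooth manifold,
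\begin{equation}\label{four}
\sign(A;\cX_l)=\pm4^l\,.
\end{equation}
Since $\Sigma\times\R$ embeds as an open set in $\R^3$, induction on $l$ shows that $B\times\R$ embeds as an open set in any ball of $\R^{2l+1}$.

Let $X^\circ\cong\R^n$ be open in $X$ and put $V^\circ=V-(X-X^\circ)$. By Alexander duality, the integral homology of $(V^\circ,V^\circ-X^\circ)$ is $\Z$, concentrated in degree $d$. A generator is thus represented by a compact oriented smooth singular manifold $(P_0,\partial P_0)$. Its intersection number with $X^\circ$ is $\pm1$.

By Lemma \ref{cm}, $X$ has an orientation character $w:\pi_1X\to\Z_{(p)}^\times$, and $w\equiv1$ mod $p$. Assume first that $w$ takes positive values. Choose a CW model of $(V_\Gamma,(V-X)_\Gamma)$ containing $(P_0,\partial P_0)$, and let $(Z,Z')$ be a finite subpair containing $(P_0,\partial P_0)$. We take $E\Gamma$ to be a union of complex Stiefel manifolds. For one of them, $E$, the pair $(Z,Z')$ maps to $(V',V'-X')$, where
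\[
V'=E\times_\Gamma V\,,\qquad X'=E\times_\Gamma X\,.
\]
As $|\Gamma|$ is odd, the real orientation sheaf of $X'$ has positive monodromy. It is therefore the square of a flat real line bundle $\mathcal L$. Embed the oriented smooth manifold $V'$ as a closed submanifold of some $\R^{2l+1}$ and fix a tubular neighbourhood.

Given a smooth oriented singular manifold $(P,\partial P)\to(Z,Z')$ of dimension $d+4j$, $j\in\Z$, let $D\to P$ be the pullback of the normal disc bundle of $V'$. It comes with a map $g:D\to\R^{2l+1}$. The set $g(\partial D)$ lies in a compact set disjoint from $X'$ and independent of $P$. Choose $\epsilon>0$ less than the distance between these two sets, and embed $B\times\R$ in the $\epsilon$-ball about $0$. The map
\[
\phi:D\times X'\to\R^{2l+1}\,,\qquad \phi(v,x)=g(v)-x\,,
\]
is proper, and $W(P)=\phi^{-1}(B\times\R)$ is open in $(D-\partial D)\times X'$. It has dimension $2(l+2j)+1$, maps properly to $\R$, and carries the local system $\cX_l\otimes\mathcal L$. The same construction applies to bordisms. By Lemma \ref{sig} and (S), there is a class in $KO^d(Z,Z')[\frac12]$ whose value on each $[P]_K$ is $\sigma(W(P))$.

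For $P=P_0$, the compact set $g(D)$ meets $X'$ only inside a Euclidean open set of the form $(\text{ball in }E)\times X^\circ$. If $\epsilon$ was chosen small enough, $W(P_0)$ is therefore a smooth manifold, and its map to $B\times\R$ has degree $\pm1$. A proper homotopy makes this map smooth without changing $\sigma$. Apply Lemma \ref{sig}(a) to a small interval about a regular value in $\R$. Then (\ref{four}) gives $\sigma(W(P_0))=\pm4^l$.

After complexifying and rescaling, we see that the compact set of all $U\in K^0(Z,Z')$ with $\langle U,[P_0]_K\rangle=1$ is not empty. So the inverse limit of these sets contains a class $U\in K^0_\Gamma(V,V-X)$. The pair $(V,V-X)$ is $d$-connective, and the leading term of $\ch U$ is a class in
\[
H^d(V,V-X;\Z_p)=\operatorname{Hom}(H^n_c(X;\Z_{(p)}),\Z_p)
\]
whose value on $P_0$ is a unit. If $w$ were nontrivial, $H^n_c(X;\Z_{(p)})$ would be finite. Hence $w=1$, and a unit multiple of $U$ is a $K_\Gamma$-orientation.

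Finally, suppose that $w$ takes a negative value. Apply the above, with the trivial group, to the double cover of $X$ on which $w$ is positive. This shows $w^2=1$, and then $w\equiv1$ mod $p$ forces $w=1$, a contradiction.
\end{proof}

\section{A localization formula}

Put $q=p+1$, and let $\Delta\subset\Z_p^\times$ be the group of $(p-1)$st roots of unity. It acts on $K$-theory by Adams operations. Let $\rho$ be Bott's cannibalistic class, the exponential operation with $\rho(L)=1+L+\dots+L^{q-1}$ for line bundles. For connected $Z$, the elements of $K^0(Z)$ with rank in $1+p\Z_p$ form a pro-$p$ group under multiplication, so $\rho$ extends continuously to all of $K^0(Z)$. The next lemma is a form of a classical fact from $J$-theory \cite{Ad, AT}.

\begin{lem}\label{rho}
Let $Z$ be a connected CW complex. Every $\Delta$-invariant $\omega\in K^0(Z)$ with rank in $1+p\Z_p$ equals $\rho(\tau)$ for a unique $\Delta$-invariant $\tau\in K^0(Z)$.
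\end{lem}

\begin{proof}
By passage to the limit we may assume that $Z$ is finite. Taking $\Delta$-invariants is exact, so it suffices to check bijectivity on the invariants of the quotients of the skeletal filtration. On ranks, $\rho$ is the bijection $\Z_p\to1+p\Z_p$, $r\mapsto q^r$.

In filtration $2j>0$, $\psi^\alpha$ acts as $\alpha^j$, so there are no invariants unless $p-1$ divides $j$. The effect of $\rho$ on this quotient can be computed on $S^{2j}$. From
\[
\log\frac{e^x-1}{x}=\frac x2+\sum_{j\ge2}\frac{B_j}{j}\frac{x^j}{j!}
\]
we see that it is multiplication by $(q^j-1)B_j/j$. The number $(q^j-1)/j$ has $p$-adic valuation $1$. If $p-1$ divides $j$, the Bernoulli number $B_j$ has valuation $-1$ by von Staudt's theorem. So the product is a unit.
\end{proof}

Let $H=\langle g\rangle$ have order $p$, and let $\chi$ be a nontrivial character of $H$. Put
\[
\zeta=\chi(g)\,,\qquad\cO=\Z_p[\zeta]\,,\qquad\pi=1-\zeta\,.
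\]
On a pair with trivial $H$-action, each class in $K^0_H$ is uniquely a sum $z=\sum_{w=0}^{p-1}z_w\chi^w$ with nonequivariant $z_w$. We put
\[
\ch_gz=\sum_w\zeta^w\ch z_w\,.
\]
This is natural and multiplicative, with values in $\Q_p(\zeta)$-cohomology.

\begin{lem}\label{val}
Let $i:(T,T')\to(Z,Z')$ be a map of $H$-pairs, where $(Z,Z')$ is $2a$-connective. Assume that $(T,T')$ is $2a'$-connective, has trivial action, and satisfies $H^{2a'}(T,T';\Z_p)=\Z_p\cdot u$. Then for $z\in K^0_H(Z,Z')$,
\[
\ch_g(i^*z)=\lambda u+\text{higher terms}\,,\qquad\lambda\in\pi^{a-a'}\cO\,.
\]
\end{lem}

\begin{proof}
By connectivity the formula holds with $\lambda\in\cO$, so we may assume $m=a-a'>0$. The Hurewicz theorem gives a map from $S^{2a'}$ to the $p$-completed suspension spectrum of $(T,T')$ on which $u$ evaluates to a unit. The class $i^*z$ pulls back to an element of $\tilde K^0(S^{2a'}\wedge BH_+)\cong K^0(BH)$ whose value at $g$ is a unit times $\lambda$. Since $z$ lifts to $K\langle2a\rangle$, this element vanishes on the $(2m-1)$-dimensional lens space $S(m\chi)/H$. By the Gysin sequence it is divisible by $(1-\chi)^m$.
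\end{proof}

For a power series $\Phi(x)$ with constant term $1$, let $\Phi(\eta)$ be the associated multiplicative polynomial sequence in the Chern classes of $\eta$. We will use
\[
\Phi_0(x)=\frac{e^x-1}{x}\,,\qquad\Phi_w(x)=\frac{\zeta^we^x-1}{\zeta^w-1}\quad(0<w<p)\,.
\]
The following result provides the substitute for a normal bundle.

\begin{prop}\label{formula}
Let $X\subset V$ have codimension $2a$ and admit a $K_\Gamma$-orientation. Let $H\le\Gamma$ have order $p$, and assume that each component $F$ of $X^H$ admits a nonequivariant $K$-orientation in $V^H$. Then there are a $K_\Gamma$-orientation $U$ and a class $\tau\in K^0_\Gamma(X)$ with the following property. If $F$ has codimension $2a'$ in $V^H$ and $\tau$ restricts to $\sum\tau_w\chi^w\in K^0_H(F)$, then the component of $\ch_gU$ in $H^*(V^H,V^H-F;\Q_p(\zeta))$ is
\[
\lambda_F\prod_{w=0}^{p-1}\Phi_w(\tau_w)\cdot u_F\,,\qquad\lambda_F\in\pi^{a-a'}\cO\,.
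\]
\end{prop}

\begin{proof}
Replace a given orientation $U$ by $\frac1{p-1}\sum_{\alpha\in\Delta}\alpha^{-a}\psi^\alpha U$. This is again an orientation, and now $\psi^\alpha U=\alpha^aU$ for $\alpha\in\Delta$. By the Thom isomorphism, $\psi^qU=\omega U$ for a unique $\omega\in K^0_\Gamma(X)$. This class has rank $q^a$, and it is $\Delta$-invariant because Adams operations commute. Lemma \ref{rho} gives $\tau\in K^0_\Gamma(X)$ with
\begin{equation}\label{psi}
\psi^qU=\rho(\tau)\,U\,.
\end{equation}

Write the component of $\ch_gU$ at $F$ as $\mathcal A\,u_F$, and put $\Theta=\prod_w\Phi_w(\tau_w)$. Let $\Psi$ multiply cohomology in degree $2i$ by $q^i$. Since $\chi^q=\chi$, we have $\ch_g\circ\,\psi^q=\Psi\circ\ch_g$. We also have, on $F$,
\[
\ch_g\rho(\tau)=q^{\rk\tau_0}\,\Psi(\Theta)/\Theta\,.
\]
This identity can be checked on finite complexes. By continuity and the splitting principle it reduces to line bundles $L\chi^w$. There both sides equal $(\zeta^we^{qx}-1)/(\zeta^we^x-1)$ with $x=c_1(L)$. Now (\ref{psi}) yields
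\[
\Psi(\mathcal A/\Theta)=q^{\rk\tau_0-a'}\,\mathcal A/\Theta\,.
\]
The numbers $q^i$ are distinct, so $\mathcal A/\Theta$ is concentrated in a single degree.

By the localization theorem (\cite[III.3]{tD}, \cite[Theorem 2]{HP}), the map $K^0_H(V,V-X)\to K^0_H(V^H,V^H-X^H)$ becomes bijective after inverting $1-\chi$. Let $U_F$ be a $K$-orientation of $F$. Then some $(1-\chi)^mU_F$ is the component at $F$ of a class $\xi U$ with $\xi\in K^0_H(X)$. Applying $\ch_g$, we see that $\mathcal A$ has nonzero constant term. Hence $\mathcal A=\lambda_F\Theta$ for a constant $\lambda_F$. Lemma \ref{val} gives its divisibility.
\end{proof}

\section{Induction over subgroups}

We now prove Theorem \ref{main}. Multiplying $M$ and $N$ by $\R$ if necessary, we may assume that their dimension is even. A closed embedding $M\subset\C^m$ gives a closed equivariant embedding in the unitary representation $\operatorname{Map}(G,\C^m)$. Its image is an equivariant neighbourhood retract.

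The fixed sets of subgroups of $G$ in $M$ and $N$ are ENRs. By Smith theory, their components are orientable $\Fp$-cohomology manifolds of even dimension \cite[Chapter V]{Bo}. So Proposition \ref{orient} applies to every component $X$ of every $M^{G_i}$, with the action of its stabilizer in $G/G_i$. In particular $X$ has a fundamental class $[X]$ over $\Z_{(p)}$.

Fix $y\in N^G$. The group $H^*(N^{G_i},N^{G_i}-y;\Z_p)$ is free on one generator $\mu_i$ of even degree $2e_i$. Since $f$ is proper, $f^*\mu_i$ has compact support.

\begin{defn}
A $G$-invariant component $X$ of $M^{G_i}$ is \emph{essential} if there are $m\ge0$ classes $\xi_1,\dots,\xi_m\in K^0_{G/G_i}(X)$ and a monomial $c=c_{j_1}(\xi_1)\cdots c_{j_m}(\xi_m)$ such that $\langle c\cup f^*\mu_i,[X]\rangle$ is a $p$-adic unit.
\end{defn}

The assumption on the degree says that $M$ is essential, with $c=1$.

Let $X\subset M^{G_i}$ be essential, and let $2j$ be the degree of $c$. We first express the number above in $K$-theory. Put $\Gamma=G/G_i$, and let $V$ be the $G_i$-fixed part of the ambient representation. Let $n=\dim_\C V$ and let $2a$ be the codimension of $X$ in $V$. Then
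\begin{equation}\label{dim}
j+e_i+a=n\,.
\end{equation}
The class $\gamma=\prod_\nu\gamma^{j_\nu}(\xi_\nu-\rk\xi_\nu)\in K^0_\Gamma(X)$ satisfies $\ch\gamma=c+\text{higher terms}$.

Let $H\le\Gamma$ be cyclic. Since $\Z_p^\times$ has no $p$-torsion, $G$ fixes $\mu_i$. So the $H$-equivariant $\Z_p$-cohomology of $(N^{G_i},N^{G_i}-y)$ is $H^*(BH;\Z_p)\cdot\mu_i$, which lies in even degrees. The Atiyah--Hirzebruch spectral sequence collapses, and there is a class $b\in K^0_H(N^{G_i},N^{G_i}-y)$ with $\ch b=\mu_i$. For a $K_\Gamma$-orientation $U$ of $X$, form
\[
z=\gamma\cdot f^*b\cdot U\in K^0_H(V,V-C)\,,\qquad C=X\cap f^{-1}(y)\,.
\]
Enlarge the compact set $C$ to a ball about $0$. Then $z$ becomes $\ind(z)\,t_V$, where $t_V$ is the usual Thom class of $V$ and $\ind(z)\in R(H)\otimes\Z_p$. Applying $\ch$ gives
\[
\ind(z)(1)=\pm\langle c\cup f^*\mu_i,[X]\rangle\,.
\]
All values of a virtual character of a $p$-group are congruent modulo the prime above $p$. Hence
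\begin{equation}\label{unit}
\ind(z)(g)\ \text{ is a unit for every } g\in H\,.
\end{equation}

\begin{lem}\label{step}
If $i<s$ and $M^{G_i}$ has an essential component, then so does $M^{G_{i+1}}$.
\end{lem}

\begin{proof}
Take $H=G_{i+1}/G_i=\langle g\rangle$, and choose $U$ and $\tau$ as in Proposition \ref{formula}. Put $n'=\dim_\C V^H$. The restriction of $t_V$ to $V^H$ is $t_{V^H}$ times $n-n'$ factors of the form $1-\chi^w$ with $0<w<p$. By Lemma \ref{val}, on the fixed pair we have $\ch_gb=\beta\mu_{i+1}$ with $\beta\in\pi^{e_i-e_{i+1}}\cO$. Restrict $z$ to $V^H$, apply $\ch_g$ and integrate. Up to a unit, $\ind(z)(g)$ equals $\sum_FI(F)$, where $F$ runs over the finitely many components of $X^H$ that meet $C$, and
\begin{equation}\label{IF}
I(F)=\pm\pi^{n'-n}\,\beta\,\lambda_F\,\Bigl\langle\ch_g\gamma\cdot\prod_w\Phi_w(\tau_w)\cdot f^*\mu_{i+1},[F]\Bigr\rangle\,.
\end{equation}

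We bound the denominators. On $F$, write $\xi_\nu=\sum_w\xi_{\nu,w}\chi^w$. Let $\cR$ be the ring of those even cohomology classes of $F$ whose part of degree $2r$ is, for each $r$, $\pi^{-r}$ times an $\cO$-linear combination of monomials in the Chern classes of the $\tau_w$ and the $\xi_{\nu,w}$. If $\eta$ is one of these classes and $\Phi(\pi x)\in1+x\cO[[x]]$, then $\Phi(\eta)\in\cR$.

For $r\ge1$, the $\pi$-adic valuation of $r!$ is at most $r-1$. Hence
\[
\frac{e^{\pi x}-1}{\pi x}\in1+x\cO[[x]]\,.
\]
As $\zeta^w-1$ is a unit times $\pi$ for $0<w<p$, it follows that $\Phi_w(\tau_w)\in\cR$ for all $w$. Similarly, let $\gamma_t=\sum\gamma^rt^r$ be the total $\gamma$-operation. For a line bundle $L$ with $c_1(L)=x$,
\[
\ch_g\gamma_{t/\pi}(L\chi^w-1)=1+t\,\frac{\zeta^we^x-1}{\pi}=\Bigl(1+t\,\frac{\zeta^w-1}{\pi}\Bigr)\,\Xi_w(t,x)\,,
\]
where $\Xi_w(t,\pi x)\in1+x\cO[[t,x]]$. Every $p$-adic power of the first factor lies in $\cO[[t]]$. By the splitting principle and continuity, $\ch_g\gamma_{t/\pi}(\xi_\nu-\rk\xi_\nu)\in\cR[[t]]$. Therefore $\ch_g\gamma\in\pi^j\cR$.

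If $F$ has codimension $2a'$ in $V^H$, only the part of degree $2j'$ of $\ch_g\gamma\cdot\prod\Phi_w(\tau_w)$ contributes to (\ref{IF}), where $j'+e_{i+1}+a'=n'$. By (\ref{dim}), the exponents of $\pi$ add up to
\[
(n'-n)+(e_i-e_{i+1})+(a-a')+(j-j')=0\,.
\]
Thus $I(F)$ is an $\cO$-linear combination of numbers $\langle c'\cup f^*\mu_{i+1},[F]\rangle\in\Z_p$, with $c'$ a monomial in the Chern classes of the $\tau_w$ and the $\xi_{\nu,w}$. In particular $I(F)\in\cO$.

The group $\Gamma$ permutes the components $F$. It preserves $U$, $\gamma$, $\mu_{i+1}$ and the orientation of $V^H$, so $I(F)$ is constant on orbits. The orbits with more than one element contribute multiples of $p$. By (\ref{unit}), $I(F)$ is a unit for some $\Gamma$-invariant $F$. For this $F$, one of the numbers $\langle c'\cup f^*\mu_{i+1},[F]\rangle$ is a unit.

It remains to see that the $\tau_w$ and the $\xi_{\nu,w}$ come from $K^0_{\Gamma/H}(F)$. Since $\Gamma$ is abelian, $\chi$ extends to a character $\tilde\chi$ of $\Gamma$. In the fibration
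\[
BH\to F_\Gamma\to F_{\Gamma/H}\,,
\]
the classes $1,\tilde\chi,\dots,\tilde\chi^{p-1}$ restrict to a basis of $K^*(BH)$. By the Leray--Hirsch theorem, every $\eta\in K^0_\Gamma(F)$ is a sum $\sum\tilde\eta_w\tilde\chi^w$ with $\tilde\eta_w\in K^0_{\Gamma/H}(F)$. Restriction to $F\times BH$ shows that $\eta_w$ is the underlying class of $\tilde\eta_w$. So $F$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{step}, for every $y\in N^G$ there is an essential component $X$ of $M^{G_s}$.

(a) Form $z$ with $H=\Gamma=G/G_s=\langle g\rangle$. If $y\notin f(M^G)$, then $C\cap V^\Gamma=\emptyset$, so $z$ restricts to zero on $V^\Gamma$. Hence $\ind(z)$ is annihilated by the Euler class of $V/V^\Gamma$. This Euler class is nonzero at $g$. So $\ind(z)(g)=0$, contradicting (\ref{unit}).

(b) Let $Y$ be a component of $N^G$ and choose $y\in Y$. The essential component $X\subset M^G$ meets $f^{-1}(y)$, so $f(X)\subset Y$. Let $0\ne\alpha\in H^r(Y;\Fp)$. By Poincar\'e duality there is a class $\alpha'\in H^*_c(Y;\Fp)$ such that $\alpha\cup\alpha'$ is the image of $\mu_s$. Then $\langle c\cup f^*\alpha\cup f^*\alpha',[X]\rangle\ne0$ in $\Fp$, and so $f^*\alpha\ne0$.
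\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Suppose $M^G=\{x\}$. We may assume that $M$ is connected. Its dimension is even by Smith theory, so $M-x$ is connected. The point $x$ has an invariant neighbourhood which is the cone on a simplicial link or a linear sphere $L$. Collapsing the complement of the open cone gives a $G$-map from $M$ to the suspension of $L$. Remove $x$ and its image. The result is a proper $G$-map of degree $\pm1$ from $M-x$ to the open cone on $L$. The target is a contractible $G$-manifold with a fixed point, and the source has none. This contradicts Corollary \ref{PL}.
\end{proof}

\section{Sensitive theories}

In this section we prove Theorem \ref{conj}. The group in question surjects onto $\Z/p^2\times\Z/p$, and nontrivial characters pull back to nontrivial characters. So we may assume $G=\Z/p^2\times\Z/p$. Let $e\in MU^*(BG)$ be the product of the Euler classes of all nontrivial characters. We will show that $e^8=0$ in $E^*(BG)$.

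Write $+_F$ for the formal group law of $MU$. Put $h(t)=[p](t)/t$, and let $v_n$ be the coefficient of $t^{p^n}$ in $[p](t)$. Modulo $p,v_1,\dots,v_{n-1}$, the series $[p](t)$ begins with $v_nt^{p^n}$. We work first with the ring spectrum $R=MU_{(p)}\wedge MSPL$.

\begin{lem}\label{theta}
Let $Z$ be a finite complex with a map to $B(\Z/p\times\Z/p)$, and let $x,z$ be the Euler classes of the two coordinate characters. Then
\[
\theta(x,z):=h(x)+\sum_{i=0}^{p-1}h(z+_F[i]x)-h(x)h(z)-p
\]
vanishes in $R^0(Z)$.
\end{lem}

\begin{proof}
In the Burnside ring of $A=\Z/p\times\Z/p$, consider
\[
\theta=\sum_{|C|=p}[A/C]-[A]-p\,.
\]
By transfer it defines a stable cohomotopy class of $Z$. The transfer of $1$ from the kernel of a character of order $p$ with Euler class $t$ is $h(t)$ \cite[Section 4]{Qu}. So $\theta$ maps to $\theta(x,z)$ in $MU^0(Z)$.

The permutation character of $\theta$ is zero. Hence $\theta$ has degree zero, is nilpotent on $Z$, and maps to zero in $KO^0(Z)$. A stable cohomotopy class $u$ of degree one is the clutching function of a stable spherical fibration over $\Sigma(Z_+)$, whose Thom spectrum is the cofibre of $u-1:\Sigma^\infty Z_+\to S^0$. This fibration is orientable for a ring spectrum exactly when $u-1$ maps to zero in that theory. So the fibration defined by $1+\theta$ is $KO$-orientable.

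By Sullivan's theorem, at odd primes $BSPL$ classifies stable spherical fibrations with a $KO$-orientation (\cite[Chapter 6]{Su}, \cite[Chapter 5]{MM}). So $(1+\theta)^m$ comes from an oriented PL bundle for some $m$ prime to $p$. Thus $(1+\theta)^m=1$ in $R^0(Z)$. As $\theta$ is nilpotent and $m$ is invertible, $\theta=0$ there.
\end{proof}

Let $\bar R=MU_{(p)}/(p,v_1)\wedge MSPL$. Since $p$ is odd, this is a commutative ring spectrum \cite[V.4]{EKMM}. The next lemma is a relative of Tsuchiya's theorem that only the first two Milnor primitives annihilate the Thom class of $MSPL$ \cite{Ts}.

\begin{lem}\label{additive}
The series $[p](t)$ is zero over $\bar R^*$.
\end{lem}

\begin{proof}
Let $n\ge2$ and suppose $v_1=\dots=v_{n-1}=0$ in $\bar R^*$. Put $m=p^n$. The lens space $L=S^{2m-1}/(\Z/p)$ is a circle bundle over $\C P^{m-1}$, and its Euler class $[p](t)$ vanishes in $\bar R^*[t]/(t^m)$. By two Gysin sequences, $\bar R^*[x,z]/(x^m,z^m)$ injects into $\bar R^*(L\times L)$. So $\theta(x,z)=0$ in this truncated polynomial ring. Its part of polynomial degree $m-1$ is
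\[
v_n\Bigl(x^{m-1}+\sum_{i=0}^{p-1}(z+ix)^{m-1}\Bigr)\,.
\]
The coefficient of $x^{p-1}z^{m-p}$ is $v_n\binom{m-1}{p-1}\sum_ii^{p-1}=-v_n$. Hence $v_n=0$.
\end{proof}

\begin{lem}\label{efour}
For every finite complex $Z$ mapping to $BG$, we have $e^4=0$ in $R^*(Z)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{theta} to the quotient $\Z/p\times\Z/p$ of $G$ and multiply by $e$. Each term containing $h$ is killed by one of the factors of $e$. So $pe=0$.

Now let $x$ be the Euler class of a character of $G$ of order $p$, and let $L=S^{2p-1}/(\Z/p)$. The kernel of $R^*(Z)[z]/(z^p)\to R^*(Z\times L)$ is generated by $[p](z)$, which is divisible by $p$ modulo $z^p$. So Lemma \ref{theta} for $Z\times L$ gives $e\,\theta(x,z)=0$ in $R^*(Z)[z]/(z^p)$. Multiply this by $\prod_{i=1}^{p-1}(z+_F[i]x)$. We have $eh(x)=0$ and
\[
e\,(z+_F[i]x)\,h(z+_F[i]x)=e\,[p](z)=0\,.
\]
Only the term $h(z)\equiv v_1z^{p-1}$ mod $p$ survives, and we get $e\,v_1\prod_{i=1}^{p-1}[i]x=0$. The last product divides $e$. Hence $e^2v_1=0$ in $R^*(Z)$.

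Finally, if $t$ is the Euler class of a character of order $p^2$, then $[p](t)$ is one of the factors of $e$. By Lemma \ref{additive}, $e$ vanishes in $\bar R^*(Z)$. So the image of $e$ in the $R^*(Z)$-module $(R/p)^*(Z)$ is divisible by $v_1$, and the image of $e^3$ is zero. Therefore $e^3\in pR^*(Z)$, and $e^4=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Let $Z$ be a finite skeleton of $BG$. By Lemma \ref{efour}, $me^4=0$ in $(MU\wedge T)^*(Z)$, where $m$ is prime to $p$ and $T$ is the Thom spectrum over a finite connected subcomplex of $BSPL$. Thicken this subcomplex to a compact oriented PL manifold whose stable tangent bundle is the universal bundle, and take the double. The double is $E$-orientable, so the unit of $E$ extends over $T$. Together with the complex orientation this gives a map $MU\wedge T\to E$, and hence $me^4=0$ in $E^*(Z)$.

The Euler class $x$ of a character of order $p$ is nilpotent on $Z$ and satisfies $xh(x)=0$. So $x$, and with it $e$, is annihilated by a power of $p$. Thus $e^4=0$ in $E^*(Z)$.

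Now replace $BG$ by the mapping telescope of its skeleta. This is the union of two open sets, each homotopy equivalent to a disjoint union of skeleta. The class $e^4$ vanishes on both. Hence $e^8=0$ in $E^*(BG)$, and $E$ is not $G$-sensitive.
\end{proof}

\end{document}
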